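\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lgr}{lgr}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\mr}{M_{m,n}(\R)}
\newcommand{\col}[2]{\begin{pmatrix}#1\\ #2\end{pmatrix}}
\newcommand{\row}[2]{\begin{pmatrix}#1 & #2\end{pmatrix}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

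\title[Density of the Lagrange spectrum by linear algebra]{Density of the
multidimensional Lagrange spectrum by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11J06; 11J13}
\keywords{Diophantine approximation, Lagrange spectrum, unimodular matrices}

\begin{document}

\begin{abstract}
Kleinbock recently proved that for $\max(m,n)>1$ and arbitrary norms the
Lagrange constants of $m\times n$ matrices are dense in the interval from
$0$ to their supremum, even if the matrices are confined to a given
non-empty open set. His proof rests on mixing of a flow on the space of
lattices. We give a short proof of the same theorem that uses no dynamics
and no measure theory. The required matrices are images of one badly
approximable matrix under explicit fractional linear transformations, which
are supplied by the Cayley--Hamilton theorem.
\end{abstract}

\maketitle

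\section{Introduction}

\subsection{Equivalent numbers}
The \textsl{Lagrange constant} of $\alpha\in\R$ is
$\liminf_{q\to\infty}q\dist(q\alpha,\Z)$, and these constants make up the
classical Lagrange spectrum. This spectrum has many gaps, the topmost being
$(1/\sqrt8,1/\sqrt5)$; see \cite{CF}. A basic fact of the theory is that
the Lagrange constant of an irrational number is unchanged by the
fractional linear action of $\GL_2(\Z)$. In higher dimensions this
invariance fails, and we shall see that its failure is enough to rule out
gaps.

\subsection{The spectrum of a system of linear forms}
Throughout, $m,n\in\N$, $d:=m+n$, and $\rho$, $\sigma$ are norms on $\R^m$,
$\R^n$. The Lagrange constant of a real $m\times n$ matrix $A\in\mr$ is
\[
\lgr_{\rho,\sigma}(A):=\liminf_{\vq\in\Z^n,\ \vq\to\infty}\
\min_{\vp\in\Z^m}\rho(\vp-A\vq)^m\sigma(\vq)^n .
\]
Write $\mathbb L_{\rho,\sigma}$ for the set of all these constants and
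$L_{\rho,\sigma}$ for its supremum. Dirichlet's theorem gives
$L_{\rho,\sigma}\le1$ for the supremum norms, so $L_{\rho,\sigma}$ is
finite for every pair of norms.

For $n=1$, Akhunzhanov and Moshchevitin, Akhunzhanov, and Ward found points
of $\mathbb L_{\rho,\sigma}$ in short intervals near $0$; their results are
described in \cite[\S1.2]{K}. Still for $n=1$, the spectrum is now known to
contain a whole interval with left endpoint $0$, by Cheung, Wang and Zhang
\cite{CWZ} for $m=2$ and by Wei and Yang \cite{WY} for all $m\ge2$. These
results concern small values. The whole range is covered by the following
theorem of Kleinbock \cite[Theorem 1.1]{K}, which we reprove here.

\begin{theorem}\label{main}
Suppose that $\max(m,n)>1$, and let the norms $\rho,\sigma$ be arbitrary.
For every non-empty open interval $J\subset[0,L_{\rho,\sigma}]$, the
matrices $A$ with $\lgr_{\rho,\sigma}(A)\in J$ form a dense subset of
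$\mr$. In particular,
$\overline{\mathbb L_{\rho,\sigma}}=[0,L_{\rho,\sigma}]$.
\end{theorem}

The proof in \cite{K}, the only earlier one that we know of, passes to the
space of unimodular lattices by Dani's correspondence. It then uses
Mahler's compactness criterion, Moore's mixing theorem, the resulting
equidistribution of expanding horospheres, and a shadowing argument. None
of these is needed below. Apart from the finiteness of $L_{\rho,\sigma}$,
our tools are the Intermediate Value Theorem and the Cayley--Hamilton
theorem. The results of \cite{K} on flows on general homogeneous spaces are
neither used nor reproved.

\subsection{A scheme of proof via deformed norms}
Fix $A\in\mr$. For $P\in\GL_m(\R)$ and $Q\in\GL_n(\R)$ let
\[
\lambda_A(P,Q):=\lgr_{\rho\circ P^{-1},\,\sigma\circ Q}(A)
\]
be the Lagrange constant of $A$ for the norms $\vy\mapsto\rho(P^{-1}\vy)$
and $\vq\mapsto\sigma(Q\vq)$. Let $\Omega_A$ be the open set of pairs
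$(B,C)\in\mr\times M_{n,m}(\R)$ for which the matrices
\begin{equation}\label{PQ}
P=I_m+(A-B)C\qquad\text{and}\qquad Q=I_n+C(A-B)
\end{equation}
are invertible. For such a pair put $\Phi_A(B,C):=\lambda_A(P,Q)$.

Our first proposition says that $\Phi_A$ takes all values between $0$ and
$\lgr_{\rho,\sigma}(A)$. The second says that its values are limits of
Lagrange constants for the \emph{original} norms.

\begin{proposition}\label{values}
The function $\Phi_A$ is continuous on $\Omega_A$. If $\max(m,n)>1$ and
$0<c<\lgr_{\rho,\sigma}(A)$, then for every $B$ outside a proper affine
subspace of $\mr$ there is $C$ such that $(B,C)\in\Omega_A$ and
$\Phi_A(B,C)=c$.
\end{proposition}

\begin{proposition}\label{limits}
If $(B,C)\in\Omega_A$ has rational entries, then there is a sequence of
matrices in $\mr$ that converges to $B$ and along which
$\lgr_{\rho,\sigma}$ converges to $\Phi_A(B,C)$.
\end{proposition}

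\begin{proof}[Proof of Theorem \ref{main}]
Let $W\subset\mr$ be non-empty and open. Pick $c\in J$ with
$0<c<L_{\rho,\sigma}$, and then $A$ with $\lgr_{\rho,\sigma}(A)>c$. By
Proposition \ref{values} the set
\[
\{(B,C)\in\Omega_A:\ B\in W,\ \Phi_A(B,C)\in J\}
\]
is open and non-empty, so it contains a rational point. Applied to this
point, Proposition \ref{limits} gives a matrix in $W$ whose Lagrange
constant lies in $J$.
\end{proof}

\subsection{Sources of the ideas}
Producing intermediate values by a continuous deformation is Kleinbock's
idea. Proposition \ref{values} is a concrete version, for the special
deformations \eqref{PQ}, of his argument along orbits of the centralizer of
the flow \cite[Lemma 2.2, Proposition 2.3, Lemma 3.1]{K}. Lemma \ref{rule}
below is a routine change of variables, whose dynamical counterpart is
\cite[Lemma 2.4]{K}.

Unimodular matrices of prescribed asymptotic shape were applied to
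approximation constants by Davenport \cite{D}. Lekkerkerker \cite{L1, L2}
extended Davenport's approximation lemma to two blocks of arbitrary sizes.
Our Lemma \ref{units} is a weaker statement of the same kind, with an
explicit solution. It is a matrix form of the classical remark that if
$\prod_i(\theta-a_i)=1$ with $a_i\in\Z$, then each $\theta-a_i$ is a unit;
compare \cite{ABC}. The contribution of this note is the observation that
this identity, applied once to a suitable rational projection, replaces all
the ergodic theory in the proof of Theorem \ref{main}.

\medskip
Proposition \ref{values} is proved in \S\ref{deformed} and Proposition
\ref{limits} in \S\ref{equivalent}. Two questions that the method leaves
open are mentioned in \S\ref{open}.

\section{Deformed Lagrange constants}\label{deformed}

\subsection{Three properties of $\lambda_A$}\label{properties}
First, for non-zero real $a,b$ we have
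\begin{equation}\label{hom}
\lambda_A(aP,bQ)=|a|^{-m}|b|^n\lambda_A(P,Q).
\end{equation}

Second, $\lambda_A$ is continuous. Indeed, as $(P',Q')\to(P,Q)$, the ratios
$\rho(P'^{-1}\vy)/\rho(P^{-1}\vy)$ and $\sigma(Q'\vq)/\sigma(Q\vq)$ tend to
$1$ uniformly on the unit spheres, hence uniformly in all non-zero $\vy$
and $\vq$.

Third, call a sequence $(\vp_k,\vq_k)\in\Z^m\times\Z^n$
\textsl{$A$-admissible} if $\vq_k\to\infty$ and the errors
$\vy_k:=\vp_k-A\vq_k$ are bounded. This notion does not depend on the
norms, and
\begin{equation}\label{seq}
\lambda_A(P,Q)=\min_{A\text{-admissible sequences}}\
\liminf_{k\to\infty}\rho(P^{-1}\vy_k)^m\sigma(Q\vq_k)^n.
\end{equation}
The inequality $\le$ is clear. For equality, take $\vq_k$ realizing the
lower limit that defines $\lambda_A(P,Q)$, and take $\vp_k$ nearest to
$A\vq_k$ in the norm $\rho\circ P^{-1}$. The errors are bounded because the
distance to $\Z^m$ is a bounded function on $\R^m$.

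\subsection{Intermediate values}

\begin{proof}[Proof of Proposition \ref{values}]
The continuity of $\Phi_A$ follows from that of $\lambda_A$. Put
$\ell:=\lgr_{\rho,\sigma}(A)>c>0$, and choose an $A$-admissible sequence
with $\rho(\vy_k)^m\sigma(\vq_k)^n\to\ell$. Then $\vy_k\ne0$ for large $k$,
and after passing to a subsequence we have $\vy_k/\rho(\vy_k)\to\vv$ and
$\vq_k/\sigma(\vq_k)\to\vw$, where $\rho(\vv)=\sigma(\vw)=1$. Using this
sequence in \eqref{seq} gives
\begin{equation}\label{bound}
\lambda_A(P,Q)\le\ell\,\rho(P^{-1}\vv)^m\sigma(Q\vw)^n
\qquad\text{for all invertible }P,Q.
\end{equation}

Write $D:=A-B$. We require that $D\vw\notin\R\vv$ if $m\ge2$, and that
$D\vw\ne0$ if $m=1$. This excludes only a proper affine subspace of
matrices $B$. There is then a row vector $\vf\in M_{1,m}(\R)$ such that
\[
\vf D\vw=1,\qquad\text{and also}\quad \vf\vv=0\ \text{ if }m\ge2 .
\]
For $0\le t<1$ let $C_t:=-t\vw\vf$. The corresponding matrices \eqref{PQ}
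are
\[
P_t=I_m-tD\vw\vf,\qquad Q_t=I_n-t\vw\vf D.
\]
They are invertible, because $D\vw\vf$ and $\vw\vf D$ are idempotent.
Moreover $Q_t\vw=(1-t)\vw$, while $P_t\vv=\vv$ if $m\ge2$ and $P_t=1-t$ if
$m=1$. So \eqref{bound} yields
\[
\Phi_A(B,C_t)\le
\begin{cases}
\ell(1-t)^{n}&\text{if }m\ge2,\\
\ell(1-t)^{n-1}&\text{if }m=1.
\end{cases}
\]
In the second case $n\ge2$, so in both cases $\Phi_A(B,C_t)\to0$ as
$t\to1$. Since $\Phi_A(B,C_0)=\ell$, the Intermediate Value Theorem gives
$t$ with $\Phi_A(B,C_t)=c$.
\end{proof}

\section{Equivalent matrices}\label{equivalent}

\subsection{The transformation rule}
For $A\in\mr$ and $\gamma\in\GL_d(\Z)$ put
\[
P_\gamma:=\row{I_m}{-A}\gamma^{-1}\col{I_m}{0},\qquad
Q_\gamma:=\row{0}{I_n}\gamma\col{A}{I_n}.
\]
If $Q_\gamma$ is invertible, the fractional linear image $\gamma\cdot A$ is
the matrix in $\mr$ defined by
\begin{equation}\label{action}
\col{\gamma\cdot A}{I_n}=\gamma\col{A}{I_n}Q_\gamma^{-1},
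\end{equation}
and we say that it is \textsl{equivalent} to $A$. Passing to an equivalent
matrix has the same effect as deforming the norms.

\begin{lemma}\label{rule}
If $Q_\gamma$ is invertible, then so is $P_\gamma$, and
$\lgr_{\rho,\sigma}(\gamma\cdot A)=\lambda_A(P_\gamma,Q_\gamma)$.
\end{lemma}

\begin{proof}
Let $A':=\gamma\cdot A$. The matrix $\row{I_m}{-A}\gamma^{-1}$ has left
block $P_\gamma$, and it annihilates the matrix \eqref{action}. Hence
\[
\row{I_m}{-A}\gamma^{-1}=P_\gamma\row{I_m}{-A'}.
\]
The left side has rank $m$, so $P_\gamma$ is invertible. Now let
\[
\col{\vp'}{\vq'}:=\gamma\col{\vp}{\vq}
=\gamma\col{A}{I_n}\vq+\gamma\col{\vy}{0},
\qquad\text{where }\vy:=\vp-A\vq .
\]
The last two displays give
\[
\vp'-A'\vq'=P_\gamma^{-1}\vy,\qquad
\vq'=Q_\gamma\vq+O\big(\rho(\vy)\big),
\]
with an implied constant independent of $\vp$ and $\vq$. Since
$\gamma\Z^d=\Z^d$, it follows that $\gamma$ maps the $A$-admissible
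sequences bijectively onto the $A'$-admissible ones, and that
$\sigma(\vq_k')/\sigma(Q_\gamma\vq_k)\to1$ along each of them. By
\eqref{seq}, $\lambda_{A'}(I_m,I_n)=\lambda_A(P_\gamma,Q_\gamma)$.
\end{proof}

\subsection{Unimodular matrices attached to a projection}
To use Lemma \ref{rule} we must control $\gamma$ and $\gamma^{-1}$ at the
same time. This is the step that takes the place of equidistribution.

\begin{lemma}\label{units}
Let $\Pi\in M_{d,d}(\Q)$ have rank $n$ and satisfy $\Pi^2=\Pi$. Then there
are matrices $\gamma_N\in\GL_d(\Z)$, indexed by an infinite set of
$N\in\N$, such that
\[
N^{-md}\gamma_N\to\Pi\quad\text{and}\quad
(-N)^{-nd}\gamma_N^{-1}\to I_d-\Pi\qquad\text{as }N\to\infty .
\]
\end{lemma}

\begin{proof}
Choose a basis $(\ve_i)_{i\in\Z/d\Z}$ of $\Q^d$ consisting of eigenvectors
of $\Pi$, and define $S\in\GL_d(\Q)$ by $S\ve_i=\ve_{i+1}$. Thus $S^d=I_d$.
We have
\[
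\det(xI_d-S-N\Pi)=x^m(x-N)^n-1,
\]
because in this basis only two permutations contribute to the determinant:
the identity gives $x^m(x-N)^n$, and the $d$-cycle gives
$(-1)^{d-1}(-1)^d=-1$. By the Cayley--Hamilton theorem,
\[
(S+N\Pi)^m\big(S-N(I_d-\Pi)\big)^n=I_d .
\]
Taking $d$-th powers of these two mutually inverse factors, we see that
\[
\gamma_N:=(S+N\Pi)^{md}\qquad\text{has inverse}\qquad
\gamma_N^{-1}=\big(S-N(I_d-\Pi)\big)^{nd}.
\]
Both are polynomials in $N$ with coefficients in $M_{d,d}(\Q)$ and constant
term $I_d$. Hence both have integer entries, in the standard basis, whenever
$N$ is a multiple of a common denominator of the coefficients. Since $\Pi$
and $I_d-\Pi$ are idempotent, the leading terms are $N^{md}\Pi$ and
$(-N)^{nd}(I_d-\Pi)$.
\end{proof}

\subsection{Return to the original norms}

\begin{proof}[Proof of Proposition \ref{limits}]
Let $P,Q$ be as in \eqref{PQ}, and consider the rational $d\times d$ matrix
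\[
\Pi:=\col{B}{I_n}\row{C}{I_n-CB}.
\]
The product of the two factors in the opposite order is $I_n$, so $\Pi$ has
rank $n$ and $\Pi^2=\Pi$. Multiplying out, we find
\[
\Pi\col{A}{I_n}=\col{B}{I_n}Q,\qquad
\row{I_m}{-A}(I_d-\Pi)\col{I_m}{0}=I_m-(B-A)C=P.
\]
Therefore the matrices $\gamma_N$ of Lemma \ref{units} satisfy
\[
N^{-md}\gamma_N\col{A}{I_n}\to\col{B}{I_n}Q,\qquad
N^{-md}Q_{\gamma_N}\to Q,\qquad (-N)^{-nd}P_{\gamma_N}\to P .
\]
In particular $Q_{\gamma_N}$ is invertible for large $N$, and
$\gamma_N\cdot A\to B$ by \eqref{action}. For $a=(-N)^{-nd}$ and
$b=N^{-md}$ the factor $|a|^{-m}|b|^n$ in \eqref{hom} equals $1$. So Lemma
\ref{rule} and the continuity of $\lambda_A$ give
\[
\lgr_{\rho,\sigma}(\gamma_N\cdot A)
=\lambda_A\big((-N)^{-nd}P_{\gamma_N},\,N^{-md}Q_{\gamma_N}\big)
\to\lambda_A(P,Q)=\Phi_A(B,C).\qedhere
\]
\end{proof}

The proof of Theorem \ref{main} is now complete.

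\section{Open questions}\label{open}

\subsection{Exact values}
All the matrices constructed above are equivalent to $A$. Thus, for
$\max(m,n)>1$, the closure of the set of Lagrange constants of the
equivalence class of $A$ already contains $[0,\lgr_{\rho,\sigma}(A)]$. A
class is countable, and the argument does not decide whether
$\mathbb L_{\rho,\sigma}$ contains all of $[0,L_{\rho,\sigma})$. See
\cite{CWZ} for a discussion of this problem.

\subsection{Weighted approximation}
The density problem for approximation with weights is raised in
\cite[\S4.2]{K}. Our method does not settle it. Composing a weighted
quasi-norm with a linear map close to the identity can change it by an
unbounded factor, so the continuity argument of \S\ref{properties} breaks
down.

\end{document}
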